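\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\mi{{\rm i}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\Q{{\mathbb Q}}
\def\cR{{\mathcal R}}
\def\cG{{\mathcal G}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\hf{{\textstyle\frac12}}
\def\defi{\stackrel{\rm def}{=}}

\title{Multiquadratic counterexamples\\
to Tollis's conjecture on the lowest zero\\
of Dedekind zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tollis's conjecture asserts that the first zero of a Dedekind zeta function $\zeta_K$ above the central point has height $O(1/\log|d_K|)$, with an absolute constant. We disprove it unconditionally: in every degree $n=2,4,8,\ldots$, infinitely many multiquadratic fields have that height greater than $0.8\,n/\log|d_K|$. Under the Generalized Riemann Hypothesis we also get totally real examples, with $2.3$ in place of $0.8$. For multiquadratic fields this linear growth in $n$ is the most possible, unless the conjecture already fails in degree~2.
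\end{abstract}

Let $K$ be a number field of degree $n$ and discriminant $d_K$, and let
\begin{equation}
\tau(K)\defi\inf\{t>0 \mid \zeta_K(\hf+\mi t)=0\}
\end{equation}
be the height of the first zero of its Dedekind zeta function on the critical line, the central point being excluded. At fixed degree and large discriminant, the zeros of bounded height have mean spacing about $2\pi/\log|d_K|$. \emph{Tollis's conjecture} \cite{To}, as stated in \cite[eq.~(2)]{Ka}, says that the first one always comes within a bounded number of such spacings:
\begin{equation}
\label{TC}
\tau(K)\le \frac{C}{\log|d_K|}\quad\mbox{for all } K\ne\Q,\quad\mbox{with $C$ an \emph{absolute} constant.}
\end{equation}

We will show, with no unproved hypothesis, that (\ref{TC}) is \emph{false}. For every power of two $n\ge2$, infinitely many fields of degree $n$ satisfy
\begin{equation}
\label{MAIN}
\tau(K)>\frac{0.8\,n}{\log|d_K|}\,.
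\end{equation}

Zeros would be sparse if the main factor of $\zeta_K$ were a $k$-th power of one L-function. Non-abelian Galois fields do supply such powers, but of Artin L-functions of high degree, whose zeros near the central point we cannot control. We use instead $k$ \emph{distinct} quadratic L-functions of nearly equal conductors, and arrange for all of them to avoid the same window.

In \S~1 we recall what is known about $\tau(K)$, and quote two results on the low zeros of quadratic L-functions.

In \S~2 we pass from one quadratic L-function to arbitrarily many. Any set of integers of positive density contains many \emph{multiplicative cubes} whose edges are ratios of bounded primes. Such a cube of discriminants is exactly what a multiquadratic field adds to a \emph{fixed} subfield of index~2.

In \S~3 we deduce (\ref{MAIN}), together with a count of the fields and a totally real version.

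In \S~4 we discuss the sharpness of the result and its limits. In particular, we do not decide whether (\ref{TC}) holds with a constant depending on the degree.

\section{Notations and earlier results}

\noindent $\bullet$ $\cR(H)\defi\{s \mid 0<\Re s<1,\ |\Im s|\le H\}$: a horizontal slice of the critical strip. Nontrivial zeros are written $\rho=\beta+\mi\gamma$ and counted with multiplicities.

\smallskip
\noindent $\bullet$ $\tau_*(K)$: the least positive ordinate of a nontrivial zero of $\zeta_K$, \emph{on or off} the critical line. Since zeros are isolated,
\begin{equation}
\label{TS}
0<\tau_*(K)\le\tau(K).
\end{equation}
All our lower bounds will be proved for $\tau_*$.

\smallskip
\noindent $\bullet$ $\chi_\Delta$: the primitive quadratic character of fundamental discriminant $\Delta$. We use $\Delta=8\eps d$, with $\eps=\pm1$ and $d>0$ odd and squarefree; this is the discriminant of $\Q(\sqrt{2\eps d})$. The nontrivial zeros of $L(s,\chi_\Delta)$ are symmetric under $\rho\mapsto\bar\rho$ and $\rho\mapsto1-\bar\rho$. The root number is $+1$, so a zero at $\hf$ has even order.

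\smallskip
\noindent $\bullet$ \emph{Multiquadratic field}: a compositum $K$ of finitely many quadratic fields. With $k$ running over its $n-1$ quadratic subfields \cite[Thms 3.11, 4.3]{Wa},
\begin{equation}
\label{FAC}
\zeta_K(s)=\zeta(s)\prod_k L(s,\chi_{d_k}),\qquad |d_K|=\prod_k|d_k| .
\end{equation}

\noindent $\bullet$ $\langle a\rangle_X$: the average of $a(d)$ over odd squarefree $d$, with weights proportional to $\Phi(d/X)$. Here $\Phi$ is a fixed nonzero smooth function supported in $(1,2)$, with $0\le\Phi\le1$. The total weight is $\sum\Phi(d/X)\sim 4\pi^{-2}X\int\Phi$.

\smallskip
\noindent $\bullet$ GRH: the Generalized Riemann Hypothesis. Proofs of it have recently been announced (see \cite{An}). We do not rely on them, and name GRH as a hypothesis wherever it is used.

\subsection{The lowest zero of $\zeta_K$}

In 1990 Odlyzko's survey \cite{Od} discussed how fast the zeros of $\zeta_K$ approach the real axis as the degree grows; under GRH there is one at height $O(1/\log n)$.

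In 1997 Tollis \cite{To} computed low zeros for fields of degrees 3 to 6, and gathered the statistics on the first zero that underlie (\ref{TC}).

In 2000 Omar \cite{Om} proved under GRH that
\begin{equation}
\tau(K)=O(1/\log\log|d_K|)\qquad\mbox{at fixed degree.}
\end{equation}
Tsfasman and Vl\u adu\c t \cite[\S~5.3]{TV} showed, again under GRH, that the lowest zero tends to $\hf$ along any family with $|d_K|\to\infty$. Carneiro, Chandee and Milinovich \cite{CCM} sharpened the bounds of Omar's type for general L-functions.

More recently, Kala \cite{Ka} made Omar's bound explicit, and Trudgian and Zuniga Alterman \cite{TZ} obtained new bounds for the height of the first zero in the critical strip.

These works bound the first zero from \emph{above}. We know of no earlier family of fields on which $\tau(K)\log|d_K|$ was proved unbounded, even under GRH.

\subsection{Low zeros of quadratic L-functions}

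The following two results are our only deep inputs.

\subsubsection{The Conrey--Soundararajan bound}

Let $R=6.8$, and for $S>0$ put $\kappa=\pi/(2S)$. For odd squarefree $d\in[X,2X]$ define
\begin{equation}
\label{WD}
W(d)\defi\frac{1}{2\sinh\kappa R}\sum_\rho\cos(\kappa\gamma\log X)\,
\sinh\bigl(\kappa\,[R+(\beta-\hf)\log X]\bigr),
\end{equation}
summed over the zeros of $L(s,\chi_{-8d})$ with $\beta\ge\hf-R/\log X$ and $|\gamma|\le S/\log X$. Every term is nonnegative. Conrey and Soundararajan \cite[\S~2, proof of Thm~1 and eq.~(2.14)]{CS} proved \emph{unconditionally} that, for a fixed $S$ slightly greater than $\pi/0.72$ and a suitable weight $\Phi$,
\begin{equation}
\label{CSB}
\langle W\rangle_X\le0.79+o(1)\qquad(X\to\infty).
\end{equation}
(Their sum also runs over the zeros of a mollifier; we have dropped those nonnegative terms.)

They deduce that at least $20\%$ of these L-functions have no zero in $(0,1)$. They also point out \cite[\S~1]{CS} that the same holds for the rectangle $\cR(c/\log X)$, with some $c>0$. That statement and our \S~2 already suffice to refute (\ref{TC}). We use (\ref{CSB}) itself to obtain a numerical constant.

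\subsubsection{The one-level density under GRH}

Assume GRH, and let $f$ be an even Schwartz function whose Fourier transform $\hat f(u)=\int f(x)\,{\rm e}^{-2\pi\mi xu}\,\d x$ has support in $(-2,2)$. Then, with $\rho$ running over the nontrivial zeros of $L(s,\chi_{8d})$,
\begin{equation}
\label{OLD}
\lim_{X\to\infty}\Bigl\langle\,\sum_\rho f\Bigl(\frac{\gamma\log X}{2\pi}\Bigr)\Bigr\rangle_X
=I(f)\defi\int_{-\infty}^{\infty}f(x)\Bigl(1-\frac{\sin2\pi x}{2\pi x}\Bigr)\d x .
\end{equation}
This is due to \"Ozl\"uk--Snyder \cite{OS} and Katz--Sarnak \cite{KS}. In this exact form it is the one-level case of \cite[Thm~1.1]{ERR}.

\section{From quadratic to \emph{multiquadratic} fields}

For $\eps=\pm1$ and $\lambda>0$, let
\begin{equation}
\label{GD}
\cG(\eps,\lambda)\defi\bigl\{d>1\mbox{ odd, squarefree}\ \big|\ L(s,\chi_{8\eps d})\ne0\mbox{ on }\cR(\lambda/\log d)\bigr\}.
\end{equation}
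We call the pair $(\eps,\lambda)$ \emph{admissible} if this set has positive lower density. The aim of this section is the following statement.

\medskip
\noindent\textbf{Transfer principle.} {\it Let $(\eps,\lambda)$ be admissible, let $0<c<\lambda/2$, and let $n=2^{r+1}$ with $r\ge0$. There is $a>0$ such that, for all large $D$, at least $a\,D^{2/n}$ multiquadratic fields $K$ of degree $n$ satisfy
\begin{equation}
\label{TP}
|d_K|\le D\qquad\mbox{and}\qquad\tau_*(K)>\frac{c\,n}{\log|d_K|}\,.
\end{equation}
These fields are totally real if $\eps=+1$, and totally imaginary if $\eps=-1$.}

\medskip
Discarding the exceptional discriminants one factor of (\ref{FAC}) at a time would require their proportion to be $O(1/n)$, far smaller than (\ref{CSB}) or (\ref{OLD}) provide. The argument below needs only a \emph{positive} proportion of good discriminants, however large $n$ is.

\subsection{Multiplicative cubes in dense sets}
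\label{CUB}

This subsection is elementary, and its ingredients are classical. The first step extracts a prime factor by Tur\'an's variance estimate \cite{Tu} and then compares two primes, as in the Daboussi--K\'atai criterion \cite{Kt} (see \cite{Ri} for a recent use of that estimate on dense sets). The iteration is the one in Szemer\'edi's density version of Hilbert's cube lemma~\cite{Sz}.

\subsubsection{One edge}
\label{EDGE}

{\it Given $0<\delta\le1$ and $y\ge2$, there exist a finite set $P$ of primes greater than $y$, and numbers $\delta'\in(0,1]$ and $X_0$, with the following property. If $X\ge X_0$ and $G$ is a set of at least $\delta X$ integers in $[1,X]$, then for some distinct $p,q\in P$,}
\begin{equation}
\label{ED}
\#\{m\ge1 \mid pm\in G,\ qm\in G\}\ge\delta'X .
\end{equation}

Proof. Let $P_j$ be the set of primes in $(2^j,2^{j+1}]$. Call $j$ \emph{rich} if $2^j\ge y$ and $\#P_j\ge8/\delta$. The other blocks contribute a finite amount to the divergent series $\sum1/p$: finitely many have $2^j<y$, and each remaining one contributes at most $(8/\delta)\,2^{-j}$. So we can fix a finite set $J$ of rich indices such that
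\begin{equation}
\label{LL}
P\defi\bigcup_{j\in J}P_j\qquad\mbox{has}\qquad \ell\defi\sum_{p\in P}\frac1p\ge\frac{8}{\delta^2}\,.
\end{equation}

Let $\omega(k)$ be the number of primes of $P$ dividing $k$. Expanding the square and counting multiples gives
\[
\sum_{k\le X}(\omega(k)-\ell)^2=X\sum_{p\in P}\Bigl(\frac1p-\frac1{p^2}\Bigr)+O_P(1)\le2\ell X
\qquad(X\ge X_0),
\]
where $X_0$ depends only on $P$. By the Cauchy--Schwarz inequality and (\ref{LL}),
\begin{equation}
\label{OM}
\sum_{k\in G}\omega(k)\ge\delta\ell X-X\sqrt{2\ell}\ge\hf\,\delta\ell X .
\end{equation}

Put $h_j(m)\defi\#\{p\in P_j\mid pm\in G\}$. The left-hand side of (\ref{OM}) equals $\sum_{j\in J}\sum_m h_j(m)$. Hence some $j\in J$ satisfies
\[
\sum_m h_j(m)\ge\frac{\delta X}{2}\sum_{p\in P_j}\frac1p
\ge\frac{\delta X}{2}\cdot\frac8\delta\cdot2^{-j-1}=\frac{2X}{2^j}\,.
\]
Now $h_j(m)=0$ for $m>X/2^j$, and $\binom h2\ge h-1$ for every integer $h\ge0$. Therefore
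\[
\sum_{m\le X/2^j}\binom{h_j(m)}2\ge\frac{2X}{2^j}-\frac X{2^j}=\frac X{2^j}\,.
\]
This sum is also the sum of the left-hand side of (\ref{ED}) over all pairs $\{p,q\}\subset P_j$. There are fewer than $4^j$ pairs, so one of them satisfies (\ref{ED}) with $\delta'=8^{-\max J}$. \hfill$\square$

\subsubsection{Any number of edges}
\label{CUBE}

{\it Given $0<\delta\le1$ and $r\ge0$, there exist a finite set $Q$ of odd primes, and numbers $\eta\in(0,1]$ and $X_1$, with the following property. If $X\ge X_1$ and $G$ is a set of at least $\delta X$ integers in $[1,X]$, then there are $2r$ distinct primes $p_1,q_1,\ldots,p_r,q_r\in Q$ for which at least $\eta X$ integers $m\in[1,X]$ satisfy}
\begin{equation}
\label{CU}
m\,x_1\cdots x_r\in G\qquad\mbox{for all $2^r$ choices }x_i\in\{p_i,q_i\}.
\end{equation}

Proof. For $r=0$ take $Q=\emptyset$ and $\eta=\delta$. Suppose the statement holds for $r$, with data $Q,\eta,X_1$. Apply \S~\ref{EDGE} with density $\eta$, and with $y\ge2$ larger than all elements of $Q$. This gives $P,\delta',X_0$, which depend only on $\delta$ and $r$.

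Now let $X\ge\max(X_0,X_1)$ and let $G$ be given. The set $G'$ of integers $m$ satisfying (\ref{CU}) lies in $[1,X]$ and has at least $\eta X$ elements. So there are distinct $p_{r+1},q_{r+1}\in P$ such that $p_{r+1}m$ and $q_{r+1}m$ both belong to $G'$ for at least $\delta'X$ integers $m$. This is the statement for $r+1$, with data $Q\cup P$, $\delta'$ and $\max(X_0,X_1)$. \hfill$\square$

\medskip
The primes $p_i,q_i$ may depend on $G$ and $X$. What matters below is that they stay in a \emph{finite set independent of $X$}.

\subsection{Construction of the fields}
\label{CON}

We now prove the transfer principle. By admissibility, there is $\delta\in(0,1]$ such that $G=\cG(\eps,\lambda)\cap[1,X]$ has at least $\delta X$ elements for all large $X$. Take $Q$, $\eta$ and the primes $p_i,q_i$ from \S~\ref{CUBE}, and let $m$ satisfy (\ref{CU}).

All the numbers $mx_1\cdots x_r$ are odd and squarefree. Hence $m$ is odd, squarefree, and coprime to every $p_i$ and $q_i$. Define
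\begin{equation}
\label{KM}
F\defi\Q\bigl(\sqrt{p_1q_1},\ldots,\sqrt{p_rq_r}\bigr),\qquad
K_m\defi F\bigl(\sqrt{2\eps m\,p_1\cdots p_r}\bigr).
\end{equation}
The $r+1$ radicands are independent modulo squares, as the valuations at $q_1,\ldots,q_r$ and 2 show. So $F$ is totally real of degree $n/2$, and $K_m$ has degree $n$ and the required signature.

Modulo squares, multiplication by $p_iq_i$ replaces the factor $p_i$ by $q_i$. The quadratic subfields of $K_m$ not contained in $F$ are therefore exactly the $2^r$ fields $\Q(\sqrt{2\eps m\,x_1\cdots x_r})$. Thus (\ref{FAC}) becomes
\begin{align}
\label{ZK}
\zeta_{K_m}(s)&=\zeta_F(s)\prod_{x_1,\ldots,x_r}L(s,\chi_{8\eps m x_1\cdots x_r}),\\
\label{DK}
|d_{K_m}|&=A\,m^{n/2},\qquad A\defi d_F\prod_{x_1,\ldots,x_r}(8\,x_1\cdots x_r)\ge1 .
\end{align}

There are finitely many possible choices of the primes in $Q$. Hence there are constants $A_0$, $B$ and $t_0$, independent of $X$ and $m$, such that
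\begin{equation}
\label{FIN}
A\le A_0,\qquad x_1\cdots x_r\le B,\qquad\tau_*(F)\ge t_0>0,
\end{equation}
the last by (\ref{TS}). Since $2c<\lambda$, we can fix $m_0\ge2$, also independent of $X$, such that
\begin{equation}
\label{M0}
\frac{2c}{\log m}\le H_m\defi\frac{\lambda}{\log(Bm)}<t_0\qquad\mbox{for all }m\ge m_0 .
\end{equation}

Suppose that $m\ge m_0$. By (\ref{CU}) and (\ref{GD}), none of the L-functions in the product (\ref{ZK}) vanishes on $\cR(H_m)$. By (\ref{FIN}) and (\ref{M0}), the remaining factor $\zeta_F$ has no \emph{non-real} zero there. Finally, (\ref{DK}) gives $\log|d_{K_m}|\ge\hf n\log m$. Altogether,
\[
\tau_*(K_m)>H_m\ge\frac{2c}{\log m}\ge\frac{c\,n}{\log|d_{K_m}|}\,.
\]

It remains to count. Given a large $D$, carry out the above with $X=(D/A_0)^{2/n}$. At least $\eta X-m_0$ integers $m\in[m_0,X]$ satisfy (\ref{CU}), all for the same primes $p_i,q_i$. By (\ref{DK}) their fields have distinct discriminants, of absolute value at most $D$. The transfer principle follows, with $a=\hf\,\eta\,A_0^{-2/n}$. \hfill$\square$

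\subsection{Remarks}

1) Only a \emph{coset} of the character group of $F$ has to consist of good characters. This is essential for a density argument. For instance, the odd squarefree integers with an odd number of prime factors have positive density, yet the product of two of them, taken modulo squares, never has that property. The characters of $F$ itself are dealt with simply by keeping $F$ bounded while $m\to\infty$.

\smallskip
2) Some choice of the primes $p_i,q_i$ recurs for arbitrarily large $X$. For that choice, a set of $m$ of positive upper density makes the $2^r$ L-functions in (\ref{ZK}) \emph{simultaneously} nonzero on $(0,1)$, and in particular at $\hf$. Here $r$ is arbitrary, but the argument selects the twisting characters. Simultaneous non-vanishing for \emph{prescribed} characters is a different problem; see \cite{BFM} and its references.

\section{Resulting counterexamples}

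\subsection{Main result}

{\it Let $n\ge2$ be a power of two. There is $a_n>0$ such that, for all large $D$, each of the following inequalities holds for at least $a_nD^{2/n}$ multiquadratic fields $K$ of degree $n$ with $|d_K|\le D$:}
\begin{align}
\label{R1}
&\bullet\ \mbox{unconditionally, $K$ totally imaginary:}
&\tau(K)\ge\tau_*(K)&>\frac{0.8\,n}{\log|d_K|}\,;\\
\label{R2}
&\bullet\ \mbox{under GRH, $K$ totally real:}
&\tau(K)=\tau_*(K)&>\frac{2.3\,n}{\log|d_K|}\,.
\end{align}

Given any $C$, a power of two with $0.8\,n\ge C$ yields infinitely many fields that violate (\ref{TC}). Hence \emph{Tollis's conjecture is false}. It remains false if $C$ is replaced by any function $o(n)$ of the degree, even if one considers only abelian fields and allows finitely many exceptions in each degree.

By the transfer principle, we only have to show that the pair $(-1,\,1.7)$ is admissible, and that $(+1,\,3\pi/2)$ is admissible under GRH. Indeed, $0.8<1.7/2$ and $2.3<3\pi/4$.

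Both proofs follow one pattern. For odd squarefree $d\in[X,2X]$, let $b(d)=1$ if $L(s,\chi_{8\eps d})$ has a zero in $\cR(\lambda/\log X)$, and $b(d)=0$ otherwise. It suffices to prove that
\begin{equation}
\label{BAD}
\limsup_{X\to\infty}\,\langle b\rangle_X<1 .
\end{equation}
To see this, recall that each weight is at most 1 and that the total weight is of order $X$. So (\ref{BAD}) gives at least a positive constant times $X$ integers $d\in[X,2X]$ with $b(d)=0$, for every large $X$. They lie in $\cG(\eps,\lambda)$ because $\log d\ge\log X$.

\subsection{Details for the unconditional case}

Here $\eps=-1$ and $\lambda=1.7$. We extend to non-real zeros the argument given for real ones in \cite[eq.~(2.3)]{CS}.

Suppose that $b(d)=1$. By symmetry, there is a zero $\rho=\beta+\mi\gamma$ with
\[
\xi\defi(\beta-\hf)\log X\ge0,\qquad|\gamma|\log X\le1.7<S .
\]
Since $\kappa\le0.36$, every zero of ordinate $\pm\gamma$ has in (\ref{WD}) a cosine factor at least
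\[
\cos0.612\ge1-\hf(0.612)^2>0.81 .
\]
We claim that the sinh factors of these zeros add up to at least $2\sinh\kappa R$.

\smallskip
1) If $\xi>R$, then $\rho$ alone contributes at least $\sinh2\kappa R\ge2\sinh\kappa R$.

2) If $0<\xi\le R$, then $\rho$ and $1-\bar\rho$ are distinct and both occur in (\ref{WD}). They contribute
\[
\sinh\kappa(R+\xi)+\sinh\kappa(R-\xi)=2\sinh\kappa R\,\cosh\kappa\xi\ge2\sinh\kappa R .
\]

3) If $\xi=0$, then either $\rho\ne\bar\rho$, or $\rho=\hf$ is a multiple zero. Either way, two terms contribute $\sinh\kappa R$ each.

\smallskip
All other terms are nonnegative, so $W(d)\ge0.81\,b(d)$ for every $d$. Then (\ref{CSB}) gives $\langle b\rangle_X\le79/81+o(1)$. This proves (\ref{BAD}), and hence (\ref{R1}). \hfill$\square$

\subsection{Details for the case of GRH}

Here $\eps=+1$ and $\lambda=3\pi/2$. In the variable $x=\gamma\log X/(2\pi)$ of (\ref{OLD}), the window becomes $|x|\le\frac34$. We cover it with four Fej\'er kernels:
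\begin{equation}
\varphi(x)\defi\sum_{\alpha\in\{\pm\frac14,\,\pm\frac34\}}
\Bigl(\frac{\sin2\pi(x-\alpha)}{2\pi(x-\alpha)}\Bigr)^2 .
\end{equation}
This function is even and nonnegative, with Fourier transform
\[
\hat\varphi(u)=\max\Bigl(1-\frac{|u|}2,\,0\Bigr)\Bigl(\cos\frac{\pi u}2+\cos\frac{3\pi u}2\Bigr).
\]

1) \emph{The mean value.} The transform of $(\sin2\pi x)/(2\pi x)$ is half the indicator function of $[-1,1]$. Moreover,
\[
\int_0^1\Bigl(1-\frac u2\Bigr)\cos\theta u\ \d u=\frac{\sin\theta}{2\theta}+\frac{1-\cos\theta}{2\theta^2}\,.
\]
Parseval's formula therefore gives
\begin{equation}
\label{IPH}
I(\varphi)=\hat\varphi(0)-\int_0^1\hat\varphi(u)\,\d u
=2-\frac2{3\pi}-\frac{20}{9\pi^2}=1.5626\ldots
\end{equation}

2) \emph{The minimum on the window.} A point $x\in[-\frac34,\frac34]$ lies between two consecutive nodes $\alpha$ and $\alpha+\hf$. Write $2(x-\alpha)=\hf+v$, and put $w=4v^2\in[0,1]$. Keeping only those two kernels, we get
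\[
\varphi(x)\ge\frac{\cos^2\pi v}{\pi^2}\Bigl[\frac1{(\frac12+v)^2}+\frac1{(\frac12-v)^2}\Bigr]
=\frac8{\pi^2}\,(1+w)\Bigl(\frac{\cos\pi v}{1-w}\Bigr)^2,
\]
the case $w=1$ being understood by continuity. By the product formula for the cosine,
\[
\frac{\cos\pi v}{1-w}=\prod_{j\ge1}\Bigl(1-\frac w{(2j+1)^2}\Bigr)
\ge1-\Bigl(\frac{\pi^2}8-1\Bigr)w\ge1-\frac w4\,.
\]
Since $(1+w)(1-w/4)^2\ge(1+w)(1-w/2)\ge1$ on $[0,1]$, it follows that
\begin{equation}
\label{MPH}
\varphi(x)\ge8/\pi^2=0.8105\ldots\qquad\mbox{for }|x|\le\textstyle\frac34 .
\end{equation}

3) \emph{Smoothing.} Fix an even Schwartz function $\psi\ge0$ with $\psi(0)=1$ and $\hat\psi$ supported in $[-1,1]$. For $0<\mu<\hf$ put $f(x)=\varphi((1-\mu)x)\,\psi(\mu x)$. All derivatives of $\varphi$ are bounded, so $f$ is an even nonnegative Schwartz function. Its transform is supported in $|u|\le2-\mu$, so (\ref{OLD}) applies to it.

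As $\mu\to0$, $f$ tends to $\varphi$ uniformly on compact sets, and $f(x)=O(1/(1+x^2))$ uniformly in $\mu$. By (\ref{IPH}), (\ref{MPH}) and dominated convergence, we can fix $\mu$ so that
\[
I(f)<1.57,\qquad f(x)\ge0.8\quad\mbox{for }|x|\le\textstyle\frac34 .
\]

If $b(d)=1$, the window contains at least two zeros: a conjugate pair, or a multiple zero at $\hf$. The sum over zeros in (\ref{OLD}) is thus at least $1.6\,b(d)$, so that $\langle b\rangle_X\le1.57/1.6+o(1)$. This proves (\ref{BAD}), and hence (\ref{R2}). \hfill$\square$

\section{Sharpness and limits}

\subsection{Growth with the degree}

For $n\ge2$ a power of two, let
\[
C_n\defi\limsup\ \tau(K)\log|d_K|\ \in[0,+\infty],
\]
taken over multiquadratic fields of degree $n$ with $|d_K|\to\infty$. Then
\begin{equation}
\label{CN}
0.8\,n\le C_n\le(n-1)\,C_2 .
\end{equation}

Proof. The lower bound is (\ref{R1}). For the upper bound, let $k$ be the quadratic subfield of $K$ with the largest $|d_k|$. By (\ref{FAC}), every zero of $\zeta_k$ is a zero of $\zeta_K$, and $|d_K|\le|d_k|^{n-1}$. Hence
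\[
\tau(K)\log|d_K|\le(n-1)\,\tau(k)\log|d_k| ,
\]
and $|d_k|\to\infty$ together with $|d_K|$. \hfill$\square$

\medskip
So either (\ref{TC}) fails already for quadratic fields, or $C_n$ has \emph{exact order} $n$.

\subsection{Real zeros}

The quantity $\tau(K)$ ignores real zeros by definition. One may also consider the least value $h(K)$ of $|\gamma|$ over all nontrivial zeros, which vanishes as soon as one of them is real \cite{TZ}.

By \S~\ref{CON}, the zeros of $\zeta_{K_m}$ in $(0,1)$ are exactly those of $\zeta_F$, with the same multiplicities. For each $n$ they thus come from a finite list of real quadratic fields. Chowla's conjecture, in the form $L(\sigma,\chi_\Delta)\ne0$ for $0<\sigma<1$ (see \cite[\S~1]{CS}), says that there are none. Under that conjecture, (\ref{R1}) and (\ref{R2}) hold for $h(K)$ as well. We have not proved this variant unconditionally.

\subsection{Size of the examples}

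The threshold $m_0$ in (\ref{M0}) depends on $t_0$, that is, on how close a non-real zero of $\zeta_F$ can come to the real axis. We only used $t_0>0$, and we have no lower bound for it in terms of $d_F$. The proof therefore gives a sequence of fields with $\tau(K)\log|d_K|\to\infty$, at an explicit rate in the degree, but at no explicit rate in the discriminant.

\subsection*{Concluding remark}

By (\ref{R1}), a bound of the form $\tau(K)\le C(n)/\log|d_K|$ needs $C(n)\ge0.8\,n$ along powers of two. The natural weakening of (\ref{TC}) thus replaces $|d_K|$ by the root discriminant $|d_K|^{1/n}$. Neither this weakening nor the finiteness of $C_2$ is decided here. The Katz--Sarnak model \cite{KS} predicts that both fail, since its law for the first normalized zero of a quadratic L-function has unbounded support.

\end{document}
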